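# A short proof of the Elworthy–Le Jan–Li decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elworthy, Le Jan and Li showed that a diffusion operator lying over a cohesive one is uniquely the sum of a horizontal lift and a vertical diffusion operator. We reduce this theorem to linear algebra in a tangent space. Write the operator in divergence form with respect to an arbitrary volume. Its horizontal part is then obtained by applying one projection to its two coefficients. The same argument gives a necessary and sufficient condition for the decomposition to exist, with no intertwining hypothesis.

## 1. The theorem

### Definitions

We use the definitions of [ELL08], and all numbered references are to that arXiv version. Manifolds are finite-dimensional. Manifolds, maps, subbundles and coefficients are smooth.

Let $L$ be a linear differential operator of order at most two on $N$, with $L1=0$. Its *symbol* is the symmetric form given by
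$$\sigma^L(df,dg)=\tfrac12\big(L(fg)-fLg-gLf\big).\tag{1}$$
We also regard it as a map $\sigma^L:T^*N\to TN$. The operator is a *diffusion operator* if $\sigma^L\ge0$. In that case $\sigma^L(\xi,\xi)=0$ implies $\sigma^L\xi=0$, by the Cauchy–Schwarz inequality.

Every one-form is locally a finite sum of forms $f\,dg$. So at most one first-order operator $\delta^L$ from one-forms to functions satisfies
$$\delta^L(f\,dg)=\sigma^L(df,dg)+fLg.\tag{2}$$
Formula (4) below shows that it exists. Given subspaces $S_u\subset T_uN$, we say that $L$ is *along $S$* if $\delta^L\phi=0$ for every $C^1$ one-form $\phi$ annihilating $S$. A diffusion operator is *cohesive* if its symbol has constant non-zero rank and it is along the image of its symbol.

Let $p:N\to M$ be any smooth map. It need not be surjective or of constant rank. A diffusion operator $L$ on $N$

- is *over* an operator $A$ on $M$ if $L(f\circ p)=(Af)\circ p$ for all $f\in C^2(M)$;
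- is *vertical* if it is along $\ker Tp$;
- has *no vertical part* if it is cohesive and $Tp$ is injective on each space $\operatorname{Im}\sigma^L_u$.

A *semi-connection* over a subbundle $E\subset TM$ is a subbundle $H\subset TN$ such that $T_up:H_u\to E_{p(u)}$ is an isomorphism for every $u$.

### Statement

**Theorem 1** (Elworthy–Le Jan–Li). *Let $B$ be a diffusion operator on $N$ over a cohesive diffusion operator $A$ on $M$, and let $E=\operatorname{Im}\sigma^A$.*

**(a)** *There are unique linear maps $h_u:E_{p(u)}\to T_uN$ with $h_u\sigma^A_{p(u)}=\sigma^B_u(T_up)^*$. They are smooth in $u$, and their images form a semi-connection $H$ over $E$.*

**(b)** *There is exactly one decomposition $B=B^H+B^V$ into diffusion operators such that $B^V$ is vertical and $B^H$ has no vertical part.*

**(c)** *$B^H$ is the horizontal lift of $A$: it is the unique diffusion operator that is along $H$ and over $A$.*

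**(d)** *$H$ is the only semi-connection over $E$ for which $B$ is the sum of a diffusion operator along it and a vertical diffusion operator.*

### Previous work

This is the central result of [ELL08]. It comprises Theorem 2.3.5, Proposition 2.1.2, and the characterisation of $H$ stated in the introduction there. That work was later published as the book [ELL10]. The case of principal bundles was announced in [ELL04], with a partial proof that takes the horizontal lift as given.

The only proof of the general theorem that I know is that of [ELL08]. It first develops a theory of lifts of operators. This uses representations by vector fields tangent to a subbundle (Proposition 1.3.4), a decomposition of one-forms (Lemma 1.4.1), and an existence and uniqueness theorem for lifts (Proposition 1.4.2). It then subtracts the lift from $B$ and applies a verticality criterion (Proposition 1.4.4). Uniqueness goes through a characterisation of lifts involving Hörmander forms (Proposition 2.3.2).

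For the Laplacian of a Riemannian submersion the splitting is classical [BB82]. It can be defined by splitting the Dirichlet form [Ba14, §2.2].

### What is new

1. **A proof of Theorem 1 that uses none of the five auxiliary results above.** In divergence form, "along $S$" becomes a pointwise linear condition on the coefficients. One arbitrary volume serves for the horizontal and vertical distributions simultaneously.

2. **A closed formula.** If $Bf=\operatorname{div}(\sigma\,df)+df(b)$ and $P=h\circ Tp$, then
$$B^Hf=\operatorname{div}(P\sigma\,df)+df(Pb).$$

3. **A necessary and sufficient condition for the decomposition** (Theorem 2). It contains the extended decomposition theorem [ELL08, Theorem 2.4.6]. It also covers non-projectible symbols and foliations.

Divergence form is standard, and a version of (4) appears in [ELL08, §1.2]. The construction of $h$ and the orthogonality used in Step 3 below come from [ELL08, §2.1 and Lemma 2.3.4]. Algebraically, Step 3 is the positivity of a Schur complement. All of these are proved here.

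## 2. Divergence form

Fix any Riemannian metric on $N$. It need have no relation to $B$ or $p$, and only its divergence is used. For a symmetric bundle map $\sigma:T^*N\to TN$ and a vector field $b$, put
$$[\sigma,b]f=\operatorname{div}(\sigma\,df)+df(b).\tag{3}$$
Since $\operatorname{div}(fY)=df(Y)+f\operatorname{div}Y$, this operator has symbol $\sigma$.

Two operators that kill constants and have the same symbol differ by a vector field. Hence $L=[\sigma^L,b^L]$ for a unique vector field $b^L$, and both coefficients are additive in $L$. Moreover
$$\delta^L\phi=\operatorname{div}(\sigma^L\phi)+\phi(b^L),\tag{4}$$
because the right side satisfies (2).

**Lemma.** *Let $S$ be the kernel of a vector bundle map $R:TN\to F$ over $N$, not necessarily of constant rank. Then $L$ is along $S$ if and only if $\sigma^L$ and $b^L$ take values in $S$.*

This applies to every subbundle $S$, with $F=TN/S$. It also applies to $\ker Tp$, with $F=p^*TM$.

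*Proof.* Suppose $\sigma^L$ and $b^L$ take values in $S$, and let $\phi$ annihilate $S$. Then $\phi(b^L)=0$, and $\sigma^L\phi=0$ by symmetry. So $\delta^L\phi=0$.

Conversely, let $L$ be along $S$, and let $\phi=R^*\lambda$ for a section $\lambda$ of $F^*$. For every smooth $f$, formula (4) gives
$$\phi(\sigma^Ldf)=\delta^L(f\phi)-f\delta^L\phi=0.$$
So $\sigma^L\phi=0$, and then $\phi(b^L)=\delta^L\phi=0$. As $\lambda$ is arbitrary, $R\sigma^L=0$ and $Rb^L=0$. ∎

## 3. Proof of Theorem 1

Write $B=[\sigma,b]$, $T=Tp$ and $a=T\sigma T^*$. Since $B$ is over $A$, applying (1) and (2) to functions pulled back from $M$ gives
$$a_u=\sigma^A_{p(u)},\qquad \delta^B(p^*\psi)=(\delta^A\psi)\circ p\tag{5}$$
for every $C^1$ one-form $\psi$ on $M$. We also write $E$ for its pull-back $\operatorname{Im}a$, a bundle over $N$.

**Step 1: the coefficients project into $E$.** Let $\psi$ be a one-form on $M$ annihilating $E$. Then $\sigma(T^*\psi,T^*\psi)=a(\psi,\psi)=0$, so $\sigma T^*\psi=0$. By (4), (5) and the cohesiveness of $A$,
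$$\psi(Tb)=\delta^B(p^*\psi)=(\delta^A\psi)\circ p=0.\tag{6}$$
Since $E$ is a subbundle, the value of $\psi$ at $p(u)$ can be any element of the annihilator of $E_{p(u)}$, which is $\ker a_u$. Using also $\psi(T\sigma\xi)=\xi(\sigma T^*\psi)$, we conclude:
$$\sigma T^*\text{ vanishes on }\ker a,\qquad T\sigma\text{ and }Tb\text{ take values in }E.\tag{7}$$

**Step 2: the projection.** By (7), there is a unique fibrewise linear map $h:E\to TN$ with
$$ha=\sigma T^*.$$
It is smooth because the surjective bundle map $a$ onto $E$ has a smooth right inverse. From $Tha=a$ we get $Th=\mathrm{id}_E$. So $H=\operatorname{Im}h$ is a subbundle that $T$ maps isomorphically onto $E$. This proves (a).

The map $P=hT$ is the projection of $T^{-1}E=H\oplus\ker T$ onto $H$. By (7), $P\sigma$ and $Pb$ are defined and smooth.

**Step 3: $P\sigma$ and $\sigma-P\sigma$ are symmetric and non-negative.** Fix a point of $N$. Given a covector $\xi$, use (7) to choose $\alpha$ with $a\alpha=T\sigma\xi$. Put $\xi_1=T^*\alpha$ and $\xi_2=\xi-\xi_1$. Then
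$$P\sigma\xi=ha\alpha=\sigma\xi_1,\qquad T\sigma\xi_2=0.$$
The second equation says that $\xi_2$ is $\sigma$-orthogonal to $\operatorname{Im}T^*$. Split another covector $\eta$ in the same way. The cross terms vanish, so
$$\eta(P\sigma\xi)=\sigma(\eta_1,\xi_1),\qquad \eta(\sigma\xi-P\sigma\xi)=\sigma(\eta_2,\xi_2).$$
Both forms are therefore symmetric and non-negative.

**Step 4: existence.** By Step 3,
$$B^H=[P\sigma,\ Pb],\qquad B^V=[\sigma-P\sigma,\ b-Pb]\tag{8}$$
are diffusion operators, and their sum is $B$. By the Lemma, $B^H$ is along $H$ and $B^V$ is along $\ker T$. The image of $P\sigma$ is all of $H$, since $P\sigma T^*=ha$. So $B^H$ is cohesive and has no vertical part.

**Step 5: uniqueness.** Let $B=C+V$ be a sum of diffusion operators, with $V$ along $\ker T$. By the Lemma,
$$T\sigma^C=T\sigma,\qquad Tb^C=Tb.\tag{9}$$
Transposing the first equation gives $\sigma^CT^*=\sigma T^*=ha$. Hence $H\subset\operatorname{Im}\sigma^C$.

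In both (b) and (d), $C$ is along a subbundle $S$ that $T$ maps injectively into $E$. In (d), $S$ is the given semi-connection. In (b), $S=\operatorname{Im}\sigma^C$, and $TS\subset E$ by (9) and (7).

By the Lemma, $H\subset\operatorname{Im}\sigma^C\subset S$. Also $\operatorname{rank}S\le\operatorname{rank}E=\operatorname{rank}H$. So $S=H$, which proves (d). Now $\sigma^C$ and $b^C$ take values in $H$, where $hT$ is the identity. Applying $h$ to (9) gives $\sigma^C=P\sigma$ and $b^C=Pb$. This proves (b).

**Step 6: $B^H$ is the lift.** The form $d(f\circ p)$ annihilates $\ker T$, so $B^V(f\circ p)=0$. Hence $B^H$ is over $A$.

Let $C$ be any diffusion operator along $H$ and over $A$. Then $\sigma^C=hT\sigma^C$ by the Lemma, and $T\sigma^CT^*=a$ by (5) applied to $C$. Thus $\sigma^CT^*=ha=\sigma T^*$. Transposing and applying $h$ gives $\sigma^C=P\sigma$.

So $C-B^H$ is the vector field $b^C-Pb$, which takes values in $H$. It kills every $f\circ p$, so it also takes values in $\ker T$. It is therefore zero. This proves (c). ∎

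## 4. Exactly when the decomposition exists

Steps 2–5 make no use of the operator $A$ beyond (7) and the rank of $a$. They therefore prove more.

**Theorem 2.** *Let $B=[\sigma,b]$ be any diffusion operator on $N$, and let $T:TN\to F$ be any vector bundle map over $N$. The following are equivalent.*

**(i)** *$B=C+V$, where $V$ is a diffusion operator along $\ker T$, $C$ is a cohesive diffusion operator, and $T$ is injective on each space $\operatorname{Im}\sigma^C_u$.*

**(ii)** *$T\sigma$ has constant non-zero rank, and $Tb\in\operatorname{Im}(T\sigma)$ at every point.*

*When these hold, the decomposition is unique. It is given by (8), with $P=hT$ and $h:\operatorname{Im}(T\sigma)\to TN$ defined by $h\,T\sigma T^*=\sigma T^*$.*

*Proof.* Assume (i), and put $S=\operatorname{Im}\sigma^C$. The Lemma gives (9), and it shows that $b^C$ takes values in $S$. So $\operatorname{Im}(T\sigma)=TS$ has constant non-zero rank and contains $Tb=Tb^C$.

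Assume (ii), and put $a=T\sigma T^*$ and $E=\operatorname{Im}a$. By Cauchy–Schwarz, $\ker a=\ker(\sigma T^*)$. Taking annihilators gives $E=\operatorname{Im}(T\sigma)$. So $a$ has constant non-zero rank and (7) holds. Steps 2–5 now give existence and uniqueness. ∎

**The extended theorem of [ELL08].** Theorem 2.4.6 there treats operators that "descend cohesively". As used in its proof, this means $B=B'+Y$, where $B'$ is over a cohesive operator and $Y$ is a horizontal vector field. By Step 1, $B'$ satisfies (ii) with $T=Tp$. Adding $Y$ leaves $\sigma$ unchanged and adds $TY\in E$ to $Tb$. So $B$ satisfies (ii) as well. It therefore decomposes uniquely, with $B^H$ along $H$.

**Cohesiveness is necessary.** Suppose $p$ is surjective, $B$ is over a diffusion operator $A$, and $B$ decomposes as in Theorem 1(b). By (5) and (ii), $\sigma^A$ has constant non-zero rank and $Tb$ lies in its image. The first two equalities of (6) give $(\delta^A\psi)\circ p=\psi(Tb)=0$ for every $\psi$ annihilating that image. So $A$ is cohesive.

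**No base operator is needed.** Let $B$ be elliptic, and let $\mathcal V\subset TN$ be a subbundle of positive corank, such as the tangent bundle of a foliation. Then (ii) holds for the quotient map $T:TN\to TN/\mathcal V$. Neither integrability of $\mathcal V$ nor any invariance of $B$ is required.

## 5. Remarks

**Hörmander forms.** In Theorem 1, suppose $A=\sum_{j=1}^m X_j^2+X_0$, where all the $X_j$ are sections of $E$. Put $Y_j=hX_j$. The operator
$$\sum_{j=1}^m Y_j^2+Y_0=\Big[\sum_{j=1}^m Y_j\otimes Y_j,\ \ Y_0-\sum_{j=1}^m(\operatorname{div}Y_j)Y_j\Big]$$
is over $A$, and it is along $H$ by the Lemma. By (c) it equals $B^H$. So (8) agrees with the usual lift.

**Equivariance.** A diffeomorphism $\Phi$ of $N$ that preserves $B$ and satisfies $p\circ\Phi=p$ also preserves $H$, $B^H$ and $B^V$, by uniqueness. This gives the invariant semi-connection and the equivariant decomposition on principal bundles.

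**The meaning of "no vertical part".** We used condition (ii) of [ELL08, Proposition 2.3.2], as does Theorem 2.4.6 there. For an operator over a cohesive $A$, Theorem 1 shows that it is equivalent to condition (i) of that proposition, namely being the horizontal lift of $A$. Condition (iii), as printed, is weaker. For example, $\partial_x^2+\partial_y^2$ satisfies it for $p(x,y)=x$.

**Singular maps.** The proof of the verticality criterion in [ELL08] writes each form annihilating $\ker Tp$ as a combination of pulled-back forms. This can fail where the rank of $Tp$ drops. For $p(x,y)=(x,y^3)$, the form $y\,dy$ annihilates $\ker Tp$, but every such combination has $dy$-coefficient $O(y^2)$. The Lemma needs no representation of this kind, so the proof above covers these maps without further argument.
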